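\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\CE}{\mathcal C}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\css}{\operatorname{css}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\rk}{\operatorname{rk}}

\title{A Direct Construction of 3-Nilpotent Counterexamples to Zil'ber's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a shorter proof of a theorem of Baudisch. For every prime $p>3$ there is a connected uncountably categorical group of exponent $p$, nilpotency class $3$ and Morley rank $3$ which is CM-trivial but not one-based, and which interprets no infinite field. The proof is a single amalgamation of finite graded Lie algebras, with an Euler characteristic as predimension.
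\end{abstract}
\maketitle

\section{Introduction}

Zil'ber conjectured that an uncountably categorical theory is one-based unless it interprets an infinite field. Hrushovski refuted this in \cite{Hr}. Baudisch found counterexamples that are pure groups, first of nilpotency class $2$ \cite{Bau96} and then of class $3$ \cite{Bau19}. We reprove the latter result (Theorem \ref{main}).

The proof in \cite{Bau19} builds an $\omega$-stable Lie algebra of infinite rank and determines its forking and canonical bases. It then introduces codes and difference sequences, as in \cite{BMPZ1,BMPZ2,Bau09}, and obtains the final algebra as a predicate in a theory of pairs. We keep Baudisch's graded Lie algebras, the idea of taking differences, and his passage to groups. We do not need the theory of infinite rank, the codes or the pairs. Three things make this possible.

First, our predimension is a polynomial in the dimensions of the three homogeneous parts. Its inequalities all come from contracting an alternating tensor with a linear form (Sections 2--4). Second, the collapse forbids explicit finite algebras, the closures of differences in a free power, and their definition needs no canonical parameter (Sections 6 and 7). Third, one inequality for subalgebras of a free amalgam (Section 5) serves both for the collapse and for CM-triviality (Section 8). Section 9 passes to groups.

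Nothing from the earlier constructions is assumed. We quote only general stability theory and the Lazard correspondence, in the last two sections. We work over finite fields of odd characteristic. This covers all the groups, although the intermediate Lie algebra in \cite{Bau19} is also stated in characteristic $2$. Our amalgamation class differs from Baudisch's, and we do not claim that the limits are isomorphic.

Amantini \cite{Ama} already treated the predimension homologically. Our regularity condition resembles his estimate in \cite[Section 5]{Bau19}, and is a strict form of Sylvester's law of nullity (compare \cite{DS}). We impose it and show that amalgamation preserves it. Lemma \ref{hall}(2) is the usual Schur argument for stable representations \cite{Ki}. The contraction argument was suggested by Jaikin-Zapirain's work on subgroups of free groups \cite{Ja}.

\section{The predimension}

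An \emph{algebra} is a graded Lie algebra $A=A_1\oplus A_2\oplus A_3$ over a field $K$. A \emph{module} is a graded module $Q=Q_1\oplus Q_2\oplus Q_3$. Subobjects and homomorphisms are graded, and $\gen{\ }$ denotes generation. Until Section 8 all dimensions are finite. We identify exterior powers with spaces of alternating tensors. We write $t(\varphi)$ for the contraction of the first factor of a tensor $t$ with a linear form $\varphi$, and use dots to indicate other places. The bracket, viewed as a linear map, is $\beta$.

The Chevalley--Eilenberg complex $\CE(A)$, in degrees $1,2,3$, is
\[
A_1,\qquad \Lambda^2A_1\xrightarrow{\beta}A_2,\qquad
\Lambda^3A_1\xrightarrow{\partial}A_1\otimes A_2\xrightarrow{\beta}A_3,
\]
where $(\partial\omega)(\varphi)=\beta(\omega(\varphi))$. For a module, $\CE(A,Q)$ is
\[
Q_1,\qquad A_1\otimes Q_1\to Q_2,\qquad
\Lambda^2A_1\otimes Q_1\to (A_1\otimes Q_2)\oplus(A_2\otimes Q_1)\to Q_3 .
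\]
Let $\delta(A)$ and $\chi_A(Q)$ be their Euler characteristics, with the right ends counted positively. Thus, with $a_i=\dim A_i$,
\[
\delta(A)=a_1+a_2+a_3-\tbinom{a_1}{2}-a_1a_2+\tbinom{a_1}{3}.
\]
For $B\subseteq A$ put $\delta(A/B)=\delta(A)-\delta(B)$. As usual, the homology of $\CE(A)/\CE(B)$ at the right ends counts generators of $A$ over $B$, and one place further left it counts relations. The function $\chi_A$ is additive on exact sequences. A module is \emph{nonnegative} if all its submodules have $\chi_A\ge0$.

\begin{definition}
A \emph{system} on $X$ with \emph{coefficients} in $V$ is a subspace $R\subseteq V\otimes X$. For a subspace $Y\subseteq X$ put $R|Y=R\cap(V\otimes Y)$. Call $Y$ \emph{tight} if $\dim R|Y=\dim Y$, and \emph{overdetermined} if $\dim R|Y>\dim Y$. The system is \emph{Hall} if no subspace is overdetermined. A minimal nonzero tight subspace of a Hall system, with its restricted system, is \emph{critical}. A \emph{morphism} to $R'\subseteq V\otimes X'$ is a linear map $j:X\to X'$ with $(1\otimes j)R\subseteq R'$.
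\end{definition}

\begin{lemma}\label{hall}
\begin{enumerate}
\item If for each $Y\ne0$ there is a nonzero morphism from $R|Y$ to a Hall system, then $R$ is Hall.
\item A morphism from a critical system is zero, or injective, or has overdetermined image.
\item Let $T\subseteq V\otimes Y$ and $U\subseteq V$. Let $j_\varphi$ be linear maps on $Y$ that depend linearly on $\varphi\in U^\perp$ and are not all zero. Suppose that each is zero or injective, and that $j_\varphi(t(\varphi))=0$ for all $t\in T$. Then $T$ has coefficients in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For such a morphism $j$ we have $\dim R|Y\le\dim R|\ker j+\dim jY$. Use induction.

(2) A proper nonzero kernel $Y'$ satisfies $\dim R|Y'<\dim Y'$.

(3) The subspaces $\{\varphi:j_\varphi=0\}$ and $\{\varphi:T(\varphi)=0\}$ cover $U^\perp$. The first is proper, so the second is everything.
\end{proof}

For $B\subseteq A$, let $R(A/B)$ be the image of $\{\theta\in\Lambda^2A_1:\beta\theta\in B_2\}$ in $A_1\otimes(A_1/B_1)$. The kernel of this map is $\Lambda^2B_1$, and $R(A/B)|X=R(\gen{B,X}/B)$. For a module put $R_A(Q)=\ker(A_1\otimes Q_1\to Q_2)$. For any system $R\subseteq A_1\otimes X$ define
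\begin{align*}
\Syz R&=\{\omega\in\Lambda^2A_1\otimes X:(\beta\otimes1)\omega=0,\ \omega(\varphi)\in R\text{ for all }\varphi\},\\
e(R)&=\dim X-\dim R+\dim\Syz R .
\end{align*}
The elements of $\Syz R$ are the \emph{syzygies} of $R$. For $X\subseteq Q_1$ and $X\subseteq A_1/B_1$ respectively,
\begin{equation}\label{e}
\chi_A(\gen X)\le e(R_A(Q)|X),\qquad \delta(\gen{B,X}/B)\le e(R(A/B)|X).
\end{equation}
To see this, compute the Euler characteristics from homology. In the first case the leftmost homology in degree $3$ is the space of syzygies. In the second it consists of the $\omega$ with $\partial\omega\in B_1\otimes B_2$, modulo $\Lambda^3B_1$. Reducing the last factor modulo $B_1$ embeds it in the space of syzygies.

\begin{definition}
$A$ is \emph{regular} if $e(R)<0$ for every system $R\subseteq A_1\otimes X$ in which $X$ is a minimal overdetermined subspace.
\end{definition}

Syzygies involve only the coefficients of $R$. Hence subalgebras of regular algebras are regular. Taking $X=K$ in the definition gives
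\begin{equation}\label{two}
\dim\ker(\beta|\Lambda^2S)\le\dim S-2\qquad(S\subseteq A_1,\ \dim S\ge2).
\end{equation}

\begin{lemma}\label{reg}
\begin{enumerate}
\item Over a regular algebra, Hall systems have no nonzero syzygies.
\item If $Q$ is nonnegative and the coefficients of $R_A(Q)$ generate a regular algebra, then $R_A(Q)$ is Hall and $\Syz R_A(Q)=0$.
\item If $A$ is not regular, some nonnegative $Q$ has $\Syz R_A(Q)\ne0$.
\item For finite $K$, regularity and the Hall property are unchanged by extending scalars to the algebraic closure $\bar K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write a nonzero syzygy as $\omega=\sum_{i\le r}\theta_i\otimes x_i$ with $r$ minimal. Let $S$ be least with all $\theta_i\in\Lambda^2S$. The $\omega(\varphi)$ span a space of dimension $\dim S$, so $\dim S\le r$ by the Hall property. This contradicts \eqref{two}.

(2) By \eqref{e}, a minimal overdetermined subspace would generate a submodule with $\chi<0$. Now apply (1).

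(3) Let $R\subseteq A_1\otimes X$ violate regularity. The module $P$ with generators $X$ and relations $R$ has $\chi(P)=e(R)\ge0$. Choose a submodule $P'$ with least $\chi$, taking $P'=0$ if possible. Then $Q=P/P'$ is nonzero, nonnegative and generated by $Q_1$. As a nonzero quotient of $X$, the space $Q_1$ is overdetermined. So $0\le\chi(Q)\le e(R_A(Q))$ forces a syzygy.

(4) It suffices to consider a finite extension $K'$. Over $K$, a system or module tensored with $K'$ is a direct sum of copies of itself. So being Hall, and being nonnegative, are unchanged. A nonnegative module $Q$ over $A\otimes K'$ is also nonnegative over $A$, since $Q\otimes_KK'$ is the sum of the Galois conjugates of $Q$. Both operations preserve the existence of syzygies. Apply (2) and (3).
\end{proof}

\section{Free amalgams and submodularity}

Let $D=\gen{A,C}$ and $B=A\cap C$. Put $V=D_1$, $\bar A=V/C_1$ and $\bar C=V/A_1$. Then $\Lambda^2V/(\Lambda^2A_1+\Lambda^2C_1)=\bar A\otimes\bar C$. For $\omega\in\Lambda^3V$ let $\hat\omega$ be its image in $V\otimes\bar A\otimes\bar C$. A basis adapted to $A_1$ and $C_1$ shows that $\hat\omega=0$ exactly when $\omega\in\Lambda^3A_1+\Lambda^3C_1$.

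The \emph{free amalgam} $A*_BC$ is the pushout of $A$ and $C$ over $B$. It is constructed for every nilpotency class in \cite{Bau16}. In class $3$ one can write it down.

\begin{lemma}\label{free}
$A$ and $C$ embed in $A*_BC$ with intersection $B$. An algebra $D$ as above is the free amalgam if and only if $\CE(D)/(\CE(A)+\CE(C))$ is exact.
\end{lemma}

\begin{proof}
Put $D_1=V=A_1\oplus_{B_1}C_1$. Let $D_2$ and $D_3$ be the pushouts of the vector space diagrams
\begin{gather*}
\Lambda^2V\leftarrow\Lambda^2A_1+\Lambda^2C_1\to A_2\oplus_{B_2}C_2,\\
\frac{V\otimes D_2}{\partial\Lambda^3V}\leftarrow
\frac{A_1\otimes A_2+C_1\otimes C_2}{\partial(\Lambda^3A_1+\Lambda^3C_1)}\to A_3\oplus_{B_3}C_3 .
\end{gather*}
Both left arrows are injective, since $\partial\omega\in A_1\otimes A_2+C_1\otimes C_2$ implies $\hat\omega=0$. The resulting algebra has the universal property. Exactness says precisely that $D_2$ and $D_3$ are these pushouts.
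\end{proof}

Let $D=A*_BC$. Then $\delta(D/C)=\delta(A/B)$ and $R(D/C)=R(A/B)$. By associativity of pushouts,
\begin{equation}\label{assoc}
\gen{A,C'}=A*_BC'\quad\text{and}\quad\gen{A,C'}\cap C=C'\qquad(B\subseteq C'\subseteq C).
\end{equation}
Exactness gives a map $m:D_2\to\bar A\otimes\bar C$ with kernel $A_2+C_2$. It also shows that for $z\in V\otimes D_2$ with $\beta z\in A_3+C_3$ there is $\omega\in\Lambda^3V$ such that
\begin{equation}\label{mixed}
z-\partial\omega\in A_1\otimes A_2+C_1\otimes C_2 .
\end{equation}
Then $(1\otimes m)z=\hat\omega$, and $z(\varphi)-\beta(\omega(\varphi))$ lies in $A_2$ for $\varphi\in C_1^\perp$ and in $C_2$ for $\varphi\in A_1^\perp$.

\begin{lemma}\label{sub}
\begin{enumerate}
\item Let $D=\gen{A,C}$ and $B=A\cap C$, with $R(D/C)$ Hall. Then $\delta(D/C)\le\delta(A/B)$. If equality holds and $D\neq A*_BC$, then $R(A/B)$ has a critical subspace and $\bar A\otimes\bar C\to D_2/(A_2+C_2)$ is not injective.
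\item Let $D$ be generated over $B$ by a $B$-submodule $L$ of $D/B$, with $R(D/B)$ Hall. Then $\delta(D/B)\le\chi_B(L)$.
\item Let $A\subseteq D$, and let the $D$-module $Q$ be generated by an $A$-submodule $Q'$. Let $R(D/A)$ have coefficients in $U$. If $R(D/A)$ or $R_D(Q)\cap(U\otimes Q_1)$ is Hall, then $\chi_D(Q)\le\chi_A(Q')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=D_1$. In each case the difference of the two sides is the Euler characteristic of a quotient complex that is exact at its right ends. It therefore equals $\dim\Omega-\dim Z-h$, where $Z$ and $\Omega$ are the leftmost homology in degrees $2$ and $3$, and $h$ is the dimension of the middle homology. We show that $\Omega$ is a Hall system on $Z$.

(1) Use $\CE(D)/(\CE(A)+\CE(C))$. Here $Z\subseteq\bar A\otimes\bar C$, and $\omega\mapsto\hat\omega$ embeds $\Omega$ in $V\otimes Z$. For $\omega\in\Omega$ and $\varphi\in A_1^\perp$ we have $\beta(\omega(\varphi))\in C_2$. So $j_\varphi(y)=y(\cdot,\varphi)$ is a morphism from $\Omega$ to $R(D/C)$. These maps are jointly injective, and Lemma \ref{hall}(1) applies.

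Suppose equality holds. If $Z=0$, the complex is exact. Otherwise $Z$ contains a critical $Y$. Since $\omega(\varphi,\cdot,\varphi)=0$, Lemma \ref{hall}(2),(3) shows that $\Omega|Y$ has coefficients in $A_1$. So it embeds in $R(D/C)\cap(A_1\otimes\bar A)=R(A/B)$.

(2) Let $\tilde L\subseteq D$ be the preimage of $L$. Divide $\CE(D)$ by the span of the products with one factor in $\tilde L$ and all others in $B$. This subcomplex has Euler characteristic $\delta(B)+\chi_B(L)$. Now $Z\subseteq\Lambda^2L_1$, and reducing the last two factors modulo $B_1$ embeds $\Omega$ in $V\otimes Z$. For $\omega\in\Omega$ we have $\partial\omega\in B_1\otimes\tilde L_2+V\otimes B_2$. So contraction with $\varphi\in B_1^\perp$ is a morphism to $R(D/B)$, and we conclude as before.

(3) Use $\CE(D,Q)/\CE(A,Q')$. Here $Z\subseteq(V/A_1)\otimes Q_1$. The space $\Omega$ consists of the $\omega\in\Lambda^2V\otimes Q_1$ with boundary in $(A_1\otimes Q'_2)\oplus(A_2\otimes Q_1)$, modulo $\Lambda^2A_1\otimes Q_1$. Reducing the middle factor embeds it in $V\otimes Z$. The contractions with forms on $Q_1$ are morphisms to $R(D/A)$, so $\Omega$ has coefficients in $U$. The contractions with $\varphi\in A_1^\perp$ are morphisms to $R_D(Q)\cap(U\otimes Q_1)$. Each of the two families is jointly injective.
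\end{proof}

\section{The class $\K$}

From now on $K$ is finite of odd characteristic. A subalgebra $B$ is \emph{strong} in $A$, written $B\le A$, if $\delta(E)\ge\delta(B)$ whenever $B\subseteq E\subseteq A$. Let $\K$ be the class of regular algebras $A$ with $0\le A$. It is closed under subalgebras.

\begin{lemma}\label{strong}
Let $M$ be regular and $C\le M$. Then $R(M/C)$ is Hall, $M/C$ is a nonnegative module over every subalgebra of $C$, and $E\cap C\le E$ for all $E\subseteq M$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e}. The second follows for $C$ from Lemma \ref{sub}(2), and then for its subalgebras from Lemmas \ref{reg}(2) and \ref{sub}(3). If $E\cap C\subseteq A\subseteq E$, then $\delta(A/E\cap C)\ge\delta(\gen{A,C}/C)\ge0$ by Lemma \ref{sub}(1).
\end{proof}

Hence $\le$ is transitive and intersections of strong subalgebras are strong. Every subset $H$ lies in a least strong subalgebra $\css(H)$, which has least $\delta$ among the subalgebras containing $H$.

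A proper extension $B\le A$ is \emph{minimal} if no strong subalgebra of $A$ lies strictly between them. It is \emph{primitive} if in addition $\delta(A/B)=0$. A primitive extension is generated by elements of degree at most $2$, since each further generator of degree $3$ raises $\delta$.

\begin{lemma}\label{pos}
In a regular algebra let $B\le A$ be minimal, $B\subseteq C$, $A\not\subseteq C$ and $D=\gen{A,C}$. Then $\delta(D/C)\le\delta(A/B)$. If equality holds, then $D=A*_BC$, $C\le D$, and $\delta(E)>\delta(C)$ for all $C\subsetneq E\subsetneq D$.
\end{lemma}

\begin{proof}
Choose $E$ between $C$ and $D$ with least $\delta$. Then $E\le D$, so
\[
\delta(D/C)\le\delta(D/E)\le\delta(A/A\cap E)\le\delta(A/B).
\]
Suppose equality holds. Then $C\le D$. Take any $E\ne D$ containing $C$ with $\delta(E)=\delta(C)$. By minimality $A\cap E=B$. We show that $D=A*_BE$; then $E=C$ by \eqref{assoc}.

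If not, Lemma \ref{sub}(1) gives a critical subspace $X$ of $R(A/B)$. By \eqref{e} and Lemma \ref{reg}(1), $\delta(\gen{B,X}/B)\le0$, so $A=\gen{B,X}$. Lemma \ref{sub}(1) also gives $\theta\notin\Lambda^2A_1+\Lambda^2E_1$ with $\beta\theta\in A_2+E_2=[A_1,A_1]+E_2$. So $R(D/E)$ is strictly larger than the tight system $R(A/B)$. This contradicts $E\le D$.
\end{proof}

If $A$ is primitive over $B$ and $C$ is strong, equality is automatic and $D$ is primitive over $C$. The case $B=0$, $A=Kt$ shows that adjoining a homogeneous $t$ raises $\delta$ by at most $1$, and by exactly $1$ only for the free product $C*Kt$. So a minimal extension of $B$ is primitive or has the form $B*Kt$.

\begin{lemma}\label{amal}
Let $A,C\in\K$, let $B\le A$ be minimal and $B\subseteq C$. Suppose $D=A*_BC\notin\K$.
\begin{enumerate}
\item Some subalgebra of $D$ outside $\K$ is generated by a subspace of $D_1$ whose dimension is bounded in terms of $\dim A$.
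\item If $B\le C$, then $A$ is primitive over $B$ and embeds in $C$ over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ were regular, Lemma \ref{pos} would give $0\le C\le D$. So there is a nonnegative $D$-module $Q$ with a syzygy $\omega\ne0$. Take $\dim Q$ minimal. No proper nonzero submodule has $\chi_D=0$: it and its quotient would both be nonnegative, and one of them would have a syzygy.

Since $R(D/C)$ is Hall, $Q$ is nonnegative over $C$ by Lemma \ref{sub}(3). So $R_C(Q)$ is Hall. The same lemma with $U=C_1$ now shows that $Q$ is nonnegative over $A$. Thus $R_A(Q)$ and $R_C(Q)$ are Hall and have no syzygies. By \eqref{e} and Lemma \ref{sub}(3), a nonzero tight subspace of $R_A(Q)$ generates an $A$-module $Q'$ with $\chi_A=0$ and a $D$-module with $\chi_D=0$. So it equals $Q_1$ and generates $Q$.

Such a subspace exists. Indeed, $\omega$ is not a syzygy over $C$, so its image in $R(A/B)\otimes Q_1$ is nonzero. Write this image as $\sum_{i\le r}\theta_i\otimes q_i$ with $r$ minimal. As $R(A/B)$ is Hall, the $\omega(\varphi)$ with $\varphi\in C_1^\perp$ include $r$ independent elements of $R_A(Q)$. So the $q_i$ span a tight subspace. Hence $\dim Q_1=r\le\dim A$ and $\dim R_D(Q)\le r+r\dim\bar A$. Now (1) follows from Lemma \ref{reg}(2).

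For (2), run the same argument over $\bar K$, as Lemma \ref{reg}(4) allows. Consider $\Omega\subseteq C_1\otimes Z$ from the proof of Lemma \ref{sub}(3) for $Q'\subseteq Q$. It contains the nonzero class of $\omega$, and $\chi_D(Q)=\chi_A(Q')$. So there is a critical $Y\subseteq Z\subseteq\bar C\otimes Q_1$. Now both families of contractions go to Hall systems, so each contraction is zero or injective on $Y$. In the least product of subspaces containing $Y$, every nonzero element of $Y$ is therefore an invertible square matrix. Over $\bar K$ this forces $\dim Y=1$.

By Lemma \ref{hall}(3), $\Omega|Y$ is spanned by some $b\otimes y$ with $b\in A_1\cap C_1=B_1$. Contracting gives $q\ne0$ with $bq=0$. Its span is tight, so $Q_1=\bar Kq$. Write $R_D(Q)=S\otimes q$ and $\omega=\theta\otimes q$, where $\theta\in\Lambda^2S$ and $\beta\theta=0$. By the Hall property $S\cap A_1=S\cap C_1=\bar Kb$. Since $\theta$ vanishes in $\bar A\otimes\bar C$, it has the form $b\wedge(a-c)$ with $a\in A_1\setminus B_1$ and $c\in C_1$. Thus
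\[
[b,a]=[b,c]\in B_2 .
\]

It remains to return to $K$. Modulo $B_1$, the Galois conjugates of $a$ span a tight subspace of $R(A/B)$ defined over $K$. By minimality it generates $A$ and is critical, and $\delta(A/B)=0$. So $R(A/B)$ accounts for all relations of $A$ over $B$, and its coefficients lie in $B_1$. Homomorphisms $\iota:A\to C$ over $B$ are therefore the solutions of a system of affine linear equations. There is a solution over $\bar K$: send a basis of $\bar A$ made of conjugates of $a$ to the corresponding conjugates of $c$. So there is a solution $\iota$ over $K$.

The induced morphism $R(A/B)\to R(C/B)$ is nonzero, since otherwise $[b,a-\iota a]=0$ would contradict \eqref{two} in $A\otimes\bar K$. So it is injective. Any further relation in $\iota A$ would give $\delta(\iota A/B)<0$. Hence $\iota$ is an embedding.
\end{proof}

\section{Subalgebras of a free amalgam}

For $E\subseteq D=A*_BC$ put
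\[
E^\circ=\gen{E\cap A,E\cap C},\qquad L(E)=\frac{E\cap(A+C)}{(E\cap A)+(E\cap C)} .
\]
Then $L(E)$ is a module over $B'=E\cap B$. Choose a homogeneous basis of $E\cap(A+C)$ that extends bases of $B'$, $E\cap A$ and $E\cap C$. Call the added vectors \emph{diagonal}. A linear combination of products of basis vectors lies in $\CE(A)+\CE(C)$ exactly when each product lies in $\CE(E\cap A)$, or lies in $\CE(E\cap C)$, or has one diagonal factor and all others in $B'$. In particular $R(E/E^\circ)=R_{B'}(L(E))$.

\begin{theorem}\label{ineq}
If $R(A/B)$, $R(C/B)$ and $R(E/E^\circ)$ are Hall, then
\[
\delta(E)\ge\delta(E\cap A)+\delta(E\cap C)-\delta(E\cap B)+\chi_{E\cap B}(L(E)).
\]
\end{theorem}

\begin{proof}
By the description above, the right side is the Euler characteristic of $\CE'=\CE(E)\cap(\CE(A)+\CE(C))$. The quotient $\CE(E)/\CE'$ embeds in the exact complex of Lemma \ref{free}. So its Euler characteristic is at least $\dim Y-\dim\Omega$, where $Y=m(E_2)/m([E_1,E_1])$ and $\Omega$ is its middle homology in degree $3$. An element of $\Omega$ is represented by some $z\in E_1\otimes E_2$ with $\beta z\in A_3+C_3$. Choose $\omega$ for $z$ as in \eqref{mixed}. We show that $1\otimes m$ embeds $\Omega$ in $E_1\otimes Y$ as a Hall system.

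Let $S,S'\subseteq E_1^*$ consist of the restrictions of the forms in $C_1^\perp$ and $A_1^\perp$ respectively. Then $S\cap S'=(E_1/E_1^\circ)^*$. We use the following fact.
\begin{itemize}
\item[$(*)$] A multilinear form on the product of two or all three of $E_1^*,S,S'$ that vanishes whenever two arguments agree is the restriction of an element of $\Lambda^2E_1$ or $\Lambda^3E_1$.
\end{itemize}
For the proof take a basis of $E_1^*$ adapted to $S$ and $S'$. Two orderings of the same basis vectors at which the form is defined are linked by transpositions through such orderings. So we can extend by antisymmetry, and by zero elsewhere.

Let $Y^0\subseteq Y$ consist of the classes of those $y$ for which $y(\varphi,\varphi')$ depends only on the restrictions of $\varphi$ and $\varphi'$ to $E_1$. If $z$ maps into $E_1\otimes Y^0$, then $\hat\omega$ is a form $t$ on $E_1^*\times S\times S'$. It vanishes when the first argument equals one of the others. If $z$ maps to $0$, it also vanishes when the last two agree. Then $(*)$ gives $\omega\in\Lambda^3E_1+\Lambda^3A_1+\Lambda^3C_1$, so $z$ is zero in $\Omega$. This proves injectivity.

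For $\varphi\in(E_1+C_1)^\perp$ we have $z(\varphi)=0$, so $\beta(\omega(\varphi))\in A_2$. Hence $y\mapsto y(\varphi,\cdot)$ is a morphism from $\Omega$ to $R(D/A)=R(C/B)$. Likewise the forms in $(E_1+A_1)^\perp$ give morphisms to $R(A/B)$. The common kernel of all these maps is $Y^0$.

For $\varphi\in S\cap S'$ define $j_\varphi:Y^0\to E_1/E_1^\circ$ by
\[
\varphi'(j_\varphi y)=y(\varphi,\varphi')+y(\varphi',\varphi)\qquad(\varphi'\in S\cap S').
\]
These maps are jointly injective by $(*)$, because the characteristic is odd. By Lemma \ref{hall}(1) it remains to show that they are morphisms from $\Omega|Y^0$ to $R(E/E^\circ)$.

By $(*)$ choose $\theta,\theta'\in\Lambda^2E_1$ extending $t(\cdot,\varphi,\cdot)$ and $t(\cdot,\cdot,\varphi)$. Extend $\varphi$ to $\varphi_A\in C_1^\perp$ and to $\varphi_C\in A_1^\perp$. Then
\[
\omega(\varphi_A)+\theta\in\Lambda^2A_1,\qquad\omega(\varphi_C)-\theta'\in\Lambda^2C_1 .
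\]
So $z(\varphi)+\beta\theta\in E\cap A$ and $z(\varphi)-\beta\theta'\in E\cap C$. Hence $\beta(\theta+\theta')\in E^\circ$. The image of $\theta+\theta'$ in $R(E/E^\circ)$ is exactly the image of $z$ under $1\otimes j_\varphi$.
\end{proof}

\section{Difference algebras}

A \emph{sunflower} over $F$ is a family of primitive extensions $G^i$ of $F$, its \emph{petals}, that are isomorphic over $F$ and generate their free amalgam over $F$.

Let $F\le G$ be a primitive pair in $\K$. Its \emph{size} is $\dim G$. Let $E^I$ be the free amalgam over $F$ of copies $G^i$ of $G$, for $i\in I$. Suppose that all these \emph{free powers} lie in $\K$. Let $\nu\in\{1,2\}$ be least with $G_\nu\ne F_\nu$, and fix $\xi\in G_\nu\setminus F_\nu$. The \emph{difference algebras} of the pair are
\[
P^I=\css\{\xi^i-\xi^j:i,j\in I\}\le E^I .
\]
For $J\subseteq I$ we have $E^J\le E^I$ and $P^J\le P^I$. Each $P^I$ is generated in degrees at most $2$. We write $Ji$ for $J\cup\{i\}$.

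\begin{lemma}\label{diff}
There is $s\ge1$, depending only on the pair, such that for $|J|=s$ the algebras $P^{Ji}$ with $i\in I\setminus J$ form a sunflower over $P^J$ that generates $P^I$. If $\nu=2$, then $P^{Ji}_1=P^J_1$.
\end{lemma}

\begin{proof}
The number $\delta(P^I)$ is nondecreasing in $|I|$ and at most $\delta(F)$. Choose $s\ge2$ such that it is constant for $|I|\ge s-1$. Write $J=J'j$ with $|J'|=s-1$. Put $X=P^{J'i}\cap E^{J'}$, and choose $X'\subseteq P^{J'i}$ primitive over $X$. By Lemma \ref{pos}, $\gen{E^{J'},X'}=E^{J'i}$. So $X'$ contains $\xi^i+u$ for some $u\in E^{J'}$.

Exchanging $i$ and $j$ shows that $P^J$ contains $X$ and $\xi^j+u$. Hence $\gen{P^J,X'}$ is primitive over $P^J$, is strong, and contains $\xi^i-\xi^j$. It is therefore $P^{Ji}$. By Lemma \ref{pos} these extensions are freely amalgamated and meet $E^J$ in $P^J$. They generate a strong subalgebra containing all differences, which must be $P^I$.
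\end{proof}

\begin{lemma}\label{thin}
In an algebra from $\K$ let $G^1,\dots,G^N$ be a sunflower over $F\subseteq H$, with $G^j\not\subseteq\gen{H,G^1,\dots,G^{j-1}}$ for all $j$. After omitting at most $\delta(H)-\delta(\css H)$ indices, $\gen{H,G^j}=H*_FG^j$, and these algebras form a sunflower over $H$.
\end{lemma}

\begin{proof}
Adjoin the petals in turn. By Lemma \ref{pos} each step lowers $\delta$ or is a free amalgamation. Omit the steps of the first kind and use \eqref{assoc}.
\end{proof}

Note that $\delta(H)-\delta(\css H)\le r$ if $H$ is generated by $r$ homogeneous elements over a strong subalgebra.

In the rest of this section and in the next, \emph{bounded} means bounded in terms of $k$ alone. For a copy of $P^I$ and a subalgebra $C$ of the same algebra, call $i,j\in I$ \emph{congruent modulo $C$} if $\xi^i-\xi^j\in C$.

\begin{lemma}\label{bound}
Let $B\le A$ be minimal and $D=A*_BC\in\K$. Assume that
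\begin{enumerate}
\item[(I)] $\dim A\le k$, or
\item[(II)] $A$ and $C$ are both primitive over $B$.
\end{enumerate}
Let $D$ contain a copy of $P^I$ for a pair of size $k$. If $|I|$ is large enough in terms of $k$, then some $s$ indices are congruent modulo $C$ or, in case {\rm(II)}, modulo $A$.
\end{lemma}

\begin{proof}
Suppose not. Then the congruence classes modulo $C$ and modulo $A$ are bounded; in case (I) the latter holds because $A$ is bounded. Take the sunflower of Lemma \ref{diff}. Enlarge $P^J$ to a bounded algebra, now called $F$, with $F_1=(F\cap A)_1+(F\cap C)_1$. Choose petals successively and apply Lemma \ref{thin}. For any prescribed $N$ we get a sunflower $G^1,\dots,G^N$ over $F$ with bounded petals such that, with $E^j=\gen{F,G^1,\dots,G^j}$,
\begin{equation}\label{apart}
G^j_\nu\not\subseteq E^{j-1}+C,\qquad G^j_\nu\not\subseteq E^{j-1}+A .
\end{equation}

By Lemma \ref{strong}, $E^{j-1}\cap C\le E^j\cap C\le E^j$. If the first inclusion is proper, it raises $\delta$. For otherwise $E^j\cap C$ would generate $E^j$ over $E^{j-1}$, by Lemma \ref{sub}(1) and primitivity, contrary to \eqref{apart}. So it is proper for at most $\delta(F)$ indices. The same holds for $A$ in case (II), and in case (I) the bound is $k$. Omit these petals and renumber. We may thus assume that $E=E^N$ satisfies
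\begin{equation}\label{small}
E\cap A\subseteq F,\qquad E\cap C\subseteq F,
\end{equation}
with $N$ still as large as we like. In particular $D_\nu/C_\nu$ and $D_\nu/A_\nu$ have dimension at least $N$.

\smallskip\noindent\emph{Case $\nu=1$.} Then we are in case (II). We have $E^\circ_1=F_1$, so $R(E/E^\circ)\subseteq R(E/F)$ is Hall. The same holds for every $E^j$. By Theorem \ref{ineq} the numbers $\chi_{F\cap B}(L(E^j))$ are bounded above. So for some $j<N$ the nonzero module $L=L(E^j)/L(E^{j-1})$ has $\chi_{F\cap B}(L)\le0$.

Let $g\mapsto g'$ be the isomorphism of $E^j$ onto $\gen{E^{j-1},G^{j+1}}$ over $E^{j-1}$. By \eqref{small}, $g\mapsto g-g'$ embeds the module $L$ in $D/C$. By Lemma \ref{sub}(3) and (2), its image generates an extension of $C$ of relative predimension at most $0$. This extension is $D$, since $D$ is primitive over $C$. Hence $N\le\dim L_1\le\dim G^j$, a contradiction.

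\smallskip\noindent\emph{Case $\nu=2$.} Identify all the spaces $G^j_2/F_2$ with one space $Y$. Let $T$ be the kernel of $F_1\otimes Y\to G^j_3/F_3$. For $Y'\subseteq Y$ we have $\delta(\gen{F,Y'}/F)=\dim Y'-\dim T|Y'$. So $T$ is critical.

The maps $y\mapsto y^j-y^1$ span a space $\Sigma$ of dimension $N-1$ of linear maps $\sigma:Y\to E_2$ with $\beta(1\otimes\sigma)T=0$. By \eqref{small}, $\sigma y\notin A\cup C$ whenever $\sigma\ne0$ and $y\neq0$. If $H$ contains the coefficients of $T$, the same dimension count gives $\delta(\gen{H,\sigma Y}/H)\le0$. So $T$ does not have coefficients in $C_1$, for otherwise $D=\gen{C,\sigma Y}$ by Lemma \ref{pos}, and $N\le\dim Y$. In case (II) it does not have coefficients in $A_1$ either.

We claim that all $m(\sigma Y)$ lie in $\bar A\otimes U$ for one bounded $U\subseteq\bar C$. Start with $H=\gen{A,F}$, for which $\delta(H)-\delta(\css H)$ is bounded. Suppose that $U=H_1/A_1$ fails for $\sigma$, and put $H'=\gen{H,\sigma Y}$. For $\varphi\in C_1^\perp$ let $j_\varphi(y)$ be the class of $m(\sigma y)(\varphi)$ in $D_1/H_1$. These maps are not all zero. Apply \eqref{mixed} to $z=(1\otimes\sigma)t$ for $t\in T$. It gives $\beta(\omega(\varphi))\in H'$, so $j_\varphi$ is a morphism from $T$ to $R(D/H')$. Also $j_\varphi(t(\varphi))=0$, since $\omega$ is alternating.

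By Lemma \ref{hall}(3) and (2), some $j_\varphi$ has overdetermined image. Adjoin a minimal overdetermined subspace of this image to $H'$, and call the result $H$. This lowers $\delta(H)$, by \eqref{e}, and adds at most $\dim Y$ to $\dim H_1$. So the process stops after boundedly many steps, which proves the claim.

The factor $\bar A$ can also be replaced by a bounded space, trivially in case (I) and by symmetry in case (II). So for large $N$ some $\sigma\ne0$ has $m\sigma=0$. Then $(1\otimes\sigma)T\subseteq A_1\otimes A_2+C_1\otimes C_2$ by \eqref{mixed}. For $\varphi\in C_1^\perp$ and $t\in T$ we get $\sigma(t(\varphi))\in A$, hence $t(\varphi)=0$. So $T$ has coefficients in $C_1$, a contradiction.
\end{proof}

\section{Amalgamation for $\K^\mu$}

Choose an increasing function $\mu:\mathbb N\to\mathbb N$ recursively, with $\mu(k)$ large enough in terms of $k$ and $\mu(k-1)$ for the arguments below. There are only finitely many pairs of each size.

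\begin{definition}
$\K^\mu$ is the class of algebras in $\K$ that contain no difference algebra $P^I$ with $|I|=\mu(k)$ of a pair of size $k$, for any $k$.
\end{definition}

This class is closed under subalgebras. No member contains the $\mu(k)$-th free power of a primitive pair of size $k$. Indeed, for large $\mu(k)$ this power either lies outside $\K$ or contains a forbidden difference algebra.

\begin{lemma}\label{new}
Let $B\le A$ be minimal, $C\in\K^\mu$ and $D=A*_BC\in\K$. Let $D$ contain a forbidden $P^I$ of a pair of size $k$, with $s$ indices congruent modulo $C$. Then $A$ is primitive over $B$, and there are boundedly many congruence classes modulo $C$.

Let $I'$ be a largest class and $J\subseteq I'$ with $|J|=s$. Put $F=P^J$ and $G^i=P^{Ji}$. Then $G^l\subseteq C$ for $l\in I'\setminus J$, and $D=C*_FG^i$ for some $i$. Moreover $\gen{H,A}=\gen{H,G^i}$ for some $H$ with $F\subseteq H\subseteq C$ that is generated over $B$ by boundedly many elements.
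\end{lemma}

\begin{proof}
We have $C\cap P^I\le P^I$, so $P^J\subseteq C$ for every set $J$ of congruent indices. Take such a set of size $s$. Since $P^I\not\subseteq C$, some petal $G^i$ is not in $C$. By Lemma \ref{pos}, $D=C*_FG^i$ and $\delta(A/B)=0$. Hence $D_\nu/C_\nu$ is bounded, and so is the number of classes. We may now take $J\subseteq I'$.

By Lemma \ref{free}, $A$ needs as many generators over $B$ as $D$ over $C$, and hence as $G^i$ over $F$. They have degree at most $2$. Every element of degree at most $2$ of $C*_FG^i$ is generated by $G^i$ and boundedly many elements of $C$. This gives $H$ with $A\subseteq\gen{H,G^i}$. Both $\gen{H,A}$ and $\gen{H,G^i}$ are primitive over $H$, so they are equal.
\end{proof}

\begin{theorem}\label{amalmu}
\begin{enumerate}
\item If $C\in\K^\mu$, then $C*Kt\in\K^\mu$, for $t$ of any degree.
\item Let $A,C\in\K^\mu$, let $B\le A$ be primitive and $B\le C$. Then $A*_BC\in\K^\mu$, or $A$ embeds in $C$ over $B$.
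\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemmas \ref{amal}(2), \ref{bound}(I) and \ref{new} with $B=0$ and $A=Kt$.

(2) Suppose $D=A*_BC\notin\K^\mu$. Split $B\le C$ into minimal extensions and pass to the first step at which the amalgam leaves $\K^\mu$. By (1) we may thus assume that $C$ is also primitive over $B$. The claim is now that $A\cong C$ over $B$, which is symmetric. By Lemma \ref{amal} we may assume $D\in\K$. By Lemma \ref{bound} and symmetry we are in the situation of Lemma \ref{new}.

\smallskip\noindent\emph{Case 1: some $s+1$ indices of $I'$ are congruent modulo $B$.} Choose $J$ among them, so that $B$ contains $F$ and a petal $G^l$. Some petal is not in $C$, and some petal is not in $A$. If every petal lies in $A$ or in $C$, then both $A$ and $C$ are the free amalgam of $B$ and a petal over $F$, and we are done.

Otherwise some petal $G^i$ lies in neither, and $D=C*_FG^i=A*_FG^i$. The isomorphism $G^i\to G^l$ extends to retractions $r_C:D\to C$ and $r_A:D\to A$. The maps $r_Ar_C$ and $r_A$ agree on $C$ and on $G^i$, hence on $D$. So $r_C$ embeds $A$ in $C$ over $B$.

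\smallskip\noindent\emph{Case 2: otherwise.} Then $I'$ meets as many classes modulo $B$ as we like.

Let $\nu=1$. Since $H_1/B_1$ is bounded, we can choose enough petals in $C$ for Lemma \ref{thin}. So some $G^l\subseteq C$ satisfies $\gen{H,G^l}=H*_FG^l$. This algebra is isomorphic over $H$ to $\gen{H,G^i}$, which contains $A$.

Let $\nu=2$. Then $A_1=B_1$ and $D_2=A_2+C_2$. Fix $j\in J$ and write $\xi^i-\xi^j=a+c$. The retraction $r:D\to C$ that maps $G^i$ to $G^l$ sends $a$ to $\xi^l-\xi^j-c$. So we can choose $l\in I'\setminus J$ with $r(a)\notin B$. Put $A'=A\cap r^{-1}(B)\ne A$. The algebras $A,A',rA,B$ have the same part of degree $1$, and $A/A'\cong rA/B$. Hence $\delta(A/A')=\delta(rA/B)\ge0$. By primitivity $A'=B$, so $r$ is injective on $A$.
\end{proof}

\begin{lemma}\label{witness}
For every primitive pair $B\le A$ in $\K$ there is $n$ with the following property. If $B\subseteq C\in\K^\mu$ and $A*_BC\notin\K^\mu$, then $A*_BC'\notin\K^\mu$ for some $B\subseteq C'\subseteq C$ with $\dim C'\le n$.
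\end{lemma}

\begin{proof}
An element of degree at most $2$ of $D=A*_BC$ is generated by $A$ and at most $1+\dim A$ elements of $C$. So the claim follows from Lemma \ref{amal}(1) if $D\notin\K$. It also follows if $D$ contains a forbidden algebra of a pair of size $k\le\dim A$, since there are only finitely many of these.

A forbidden algebra with $k>\dim A$ cannot occur. Otherwise Lemmas \ref{bound}(I) and \ref{new} apply, and now $H$ is bounded. By Lemma \ref{thin} and the choice of $\mu(k)$, the algebra $C$ contains a sunflower over $H$ with $\mu(k-1)$ petals isomorphic to $\gen{H,G^i}=H*_BA$. Then $C$ contains the $\mu(\dim A)$-th free power of $A$ over $B$, a contradiction.
\end{proof}

\section{The Lie algebra}

We use the language of $K$-vector spaces with the bracket and the three projections. Finitely generated algebras are finite. A finite subalgebra of an infinite algebra $M$ is \emph{strong} if it is strong in every finite subalgebra containing it. Call $M$ \emph{rich} if its finite subalgebras lie in $\K^\mu$ and, whenever $B\le M$ and $B\le A\in\K^\mu$, there is a strong embedding of $A$ in $M$ over $B$. Since $\delta\ge0$, every finite subset of such an $M$ has a finite closure $\css$.

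If $B$ is strong in $A$ and in $C$, and $A*_BC\in\K$, then $A$ and $C$ are strong in $A*_BC$ by repeated use of Lemma \ref{pos}. So Theorem \ref{amalmu} and the usual chain construction give a countable rich algebra $M^\mu$. Let $T^\mu$ be its theory.

\begin{lemma}\label{rich}
Let $M$ be an $\omega$-saturated model of $T^\mu$. Then $M$ is rich, and $M_1,M_2,M_3$ are strongly minimal. If $B\le M$, every primitive extension of $B$ in $M$ lies in $\acl(B)$.
\end{lemma}

\begin{proof}
The finite subalgebras of $M$ lie in $\K^\mu$, as this is a universal condition. Let $B\le M$ and let $A$ be primitive over $B$. A maximal sunflower of copies of $A$ over $B$ is finite. By Lemma \ref{pos} it generates an algebra that contains every copy. This proves the last claim.

For richness it suffices to treat minimal extensions. Let $A\in\K^\mu$ be primitive over $B$. Every copy of $B$ in $M^\mu$, strong or not, lies in a finite $C$ with $A*_BC\notin\K^\mu$. For otherwise richness would put all free powers of $A$ over $B$ into $M^\mu$. By Lemma \ref{witness} this property is expressed by a sentence, so it holds in $M$. Enlarge $C$ to a strong subalgebra. By Theorem \ref{amalmu}, $A$ embeds in $C$ over $B$. The image is strong, since $\delta(A)=\delta(B)$.

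Each $M_i$ is infinite, so there is $t\in M_i\setminus\acl(B)$. For every such $t$, the last claim gives $\delta(\css(B,t))>\delta(B)$. Hence $\gen{B,t}$ is strong and equals $B*Kt$. So $M$ is rich.

By back and forth, isomorphisms between strong subalgebras of rich algebras are elementary. So in every $\omega$-saturated model, $M_i$ has a unique nonalgebraic type over each finite strong $B$. Hence $M_i$ is strongly minimal.
\end{proof}

Let $M$ now be a monster model. Let $0\ne b\in M_i$ and $i+j\le3$. By Lemma \ref{free}, $[b,t]\ne0$ for generic $t\in M_j$. By strong minimality,
\begin{equation}\label{onto}
x\mapsto[b,x]\quad\text{maps $M_j$ onto $M_{i+j}$ with finite kernel.}
\end{equation}
So $M=\gen{M_1}$ is almost strongly minimal, and Morley rank $\rk$ is additive. A chain of minimal extensions shows that $\rk(A)=\delta(A)$ for finite $A\le M$. We say \emph{closed} for small and algebraically closed in the home sort. Closed sets are subalgebras. They contain $\css$ of their finite subsets, because $\css$ is finite and invariant.

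\begin{lemma}\label{cm}
Let $A,B,C,E$ be closed, with $B\subseteq A\cap C$ and $A$ independent from $C$ over $B$. Then $A^0=A\cap E$ is independent from $C^0=C\cap E$ over $B^0=B\cap E$.
\end{lemma}

\begin{proof}
We may assume that all ranks are finite. Indeed, given finite tuples $a\in A^0$ and $c\in C^0$, choose closed $B'\subseteq B^0$ and $B'\subseteq B''\subseteq B$ of finite rank, with $ac$ independent from $B^0$ over $B'$ and from $B$ over $B''$. Then replace $A,B,C,E$ by $\acl(B''a)$, $B''$, $\acl(B''c)$, $\acl(B'ac)$. We may also assume $E=\acl(A^0C^0)$.

Call a finite strong subalgebra of a closed set \emph{full} in it if both have the same rank. Let $A',C'$ be full in $A,C$, with $B'=A'\cap B=C'\cap B$ full in $B$. Then
\[
\rk(A'C')\le\delta\gen{A',C'}\le\delta(A')+\delta(C')-\delta(B')=\rk(A'C').
\]
The system $R(A'/B')$ has no critical subspace, since it would be algebraic over $B'$. So $\gen{A',C'}$ is strong and equals $A'*_{B'}C'$, by Lemma \ref{sub}(1). The algebra $D=\gen{A,C}$ is the directed union of these amalgams. Hence Section 5 applies to its finite subalgebras.

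Let $\mathcal X$ be the set of finite strong $X\subseteq D\cap E$ whose intersections with $A^0,B^0,C^0$ are full in these sets. It is not empty. It suffices to find $X\in\mathcal X$ with $L(X)$ nonnegative. For then $R(X/X^\circ)$ is Hall, and Theorem \ref{ineq} gives
\[
\rk(A^0C^0)=\delta(X)\ge\rk(A^0)+\rk(C^0)-\rk(B^0).
\]

\smallskip\noindent\emph{Claim.} Let $T$ be a submodule of $L(X)$ with no nonzero nonnegative quotient. Then the representatives of its elements lie in $A^0+C^0$.

Lift a homogeneous basis of $T$ to a tuple $x$, of length $n$. The action of $X\cap B$ on this basis gives a linear map $\Phi$ between products of the $M_i$, definable over $B^0$. Its kernel is the space of module homomorphisms $T\to M$, and $\Phi x=u+v$ for tuples $u\in A^0$, $v\in C^0$. Every finite $(X\cap B)$-submodule of $M/B^0$ embeds in $M/B'$ for a large full $B'\subseteq B^0$. So it is nonnegative by Lemma \ref{strong}. Hence every homomorphism $T\to M$ has image in $B^0$, and the definable set $\ker\Phi$ is finite.

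Thus $\Phi$ has image of rank $n$. Some $n$ of its coordinates form a map $\Phi'$ that is onto and has finite kernel. Solve $\Phi'a=u'$ and $\Phi'c=v'$ for the corresponding subtuples $u',v'$. Then $a\in A^0$, $c\in C^0$ and $x-a-c\in\ker\Phi'\subseteq B^0$. This proves the claim.

\smallskip
Put
\[
d(X)=\dim X_1/X_1^\circ,\qquad
\varepsilon(X)=\dim X_2/X^\circ_2-\dim\Lambda^2X_1/\Lambda^2X_1^\circ .
\]
Suppose that a nonzero element of degree $i\le2$ of $L(X)$ has a representative $a+c$ with $a\in A^0$ and $c\in C^0$. Adjoin to $X$ a full subalgebra of $A^0$ containing $X\cap A$ and $a$, and one of $C^0$ containing $X\cap C$ and $c$. By Lemma \ref{sub}(1) the result $W$ lies in $\mathcal X$. Moreover $W=\gen{X,W^\circ}$ and $a+c\in W^\circ\setminus X^\circ$. So $d(W)\le d(X)$, strictly if $i=1$. If $d(W)=d(X)$, then $\varepsilon(W)<\varepsilon(X)$. Indeed, $W_2/W_2^\circ$ is then spanned by a proper quotient of $X_2/X_2^\circ$ together with the brackets of a complement of $\Lambda^2X_1/\Lambda^2X_1^\circ$ in $\Lambda^2W_1/\Lambda^2W_1^\circ$.

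Consider those $X\in\mathcal X$ with least $d(X)$. For them $R(X/X^\circ)$ is Hall. Otherwise the claim would apply to the submodule generated by a minimal overdetermined subspace, and we could lower $d$. Hence $\varepsilon(X)\ge-d(X)$, and we can choose such an $X$ with least $\varepsilon(X)$. Suppose $L(X)$ has a submodule with $\chi<0$. The claim applies to a minimal one, which has a nonzero element of degree at most $2$. This contradicts the choice of $X$.
\end{proof}

A stable theory is \emph{CM-trivial} if $\Cb(c/A)\subseteq\acl^{eq}(\Cb(c/C))$ whenever $A\subseteq C$ are algebraically closed in $M^{eq}$ and $\acl^{eq}(cA)\cap C=A$. This property is unaffected by naming parameters, and it rules out interpretable infinite fields \cite{Pi95}. The conclusion of Lemma \ref{cm} is a variant of one of Hrushovski's formulations of it \cite{Hr}.

\begin{theorem}\label{lie}
$T^\mu$ is uncountably categorical, of Morley rank $3$ and degree $1$. Its models are generated by $M_1$, and each $M_i$ is strongly minimal and not locally modular. The theory is CM-trivial and not one-based.
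\end{theorem}

\begin{proof}
Categoricity, rank and degree follow from Lemma \ref{rich} and \eqref{onto}. In a one-based group, the connected definable subgroups of the Cartesian powers are definable over $\acl^{eq}(\emptyset)$ \cite{HP}. The graphs of the maps $x\mapsto[b,x]$ on $M_1$, for $b\in M_1$, violate this. So $T^\mu$ is not one-based, and by categoricity its strongly minimal sets are not locally modular \cite{Pi96}.

Name a countable model. A strongly minimal set with infinitely many named elements weakly eliminates imaginaries \cite{Pi96}. So every imaginary is now interalgebraic with a tuple from $M_1$, and we may check CM-triviality in the home sort. Let $A\subseteq C$ be closed and $E=\acl(cA)$, with $E\cap C=A$. Put $B=\acl(\Cb(c/C))$. Apply Lemma \ref{cm} to $\acl(cB)$, $B$, $C$ and $E$. It shows that $c$ is independent from $A$ over $B\cap E\subseteq A$. Hence $\Cb(c/A)\subseteq\acl^{eq}(B)$.
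\end{proof}

\section{The groups}

\begin{theorem}[Baudisch]\label{main}
For every prime $p>3$ there is a connected group of exponent $p$ and nilpotency class $3$ whose theory, in the language of groups, is uncountably categorical of Morley rank $3$. Its centre is strongly minimal. The theory is CM-trivial, is not one-based, and interprets no infinite field.
\end{theorem}

\begin{proof}
Take $K=\mathbb F_p$ and a saturated model $M$ of $T^\mu$. By the Lazard correspondence \cite{Kh},
\[
x\circ y=x+y+\tfrac12[x,y]+\tfrac1{12}[x,[x,y]]+\tfrac1{12}[y,[y,x]]
\]
defines a group $G$ of exponent $p$ on $M$. Its commutator agrees with the bracket up to brackets of length $3$. As a reduct of $M$, the group is $\omega$-stable, and it is connected since $M$ has Morley degree $1$.

By \eqref{onto}, $Z(G)=M_3$ and $Z_2(G)=M_2+M_3$. So $G$ has class $3$. The three groups $G/Z_2(G)$, $Z_2(G)/Z(G)$ and $Z(G)$ are strongly minimal in $M$, hence also in $G$. Thus $G$ has Morley rank $3$.

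Commutation with an element outside $Z_2(G)$ gives maps with finite fibres
\[
G/Z_2(G)\longrightarrow Z_2(G)/Z(G)\longrightarrow Z(G).
\]
So every proper elementary extension of a model of the theory of $G$ enlarges the centre. Each model is therefore prime and minimal over its strongly minimal centre, which gives uncountable categoricity.

A connected one-based group is abelian \cite{HP}, so $G$ is not one-based. Every reduct of a stable CM-trivial theory of finite Lascar rank is CM-trivial \cite{Nu}. Hence $G$ is CM-trivial by Theorem \ref{lie}, and it interprets no infinite field.
\end{proof}

\end{document}
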